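\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\L}{\mathcal{L}}

\title{Factor versus palindromic complexity\\ by counting first occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bal\'a\v zi, Mas\'akov\'a and Pelantov\'a proved that the palindromic and
factor complexity of a uniformly recurrent word with language closed under
reversal satisfy $\P(n)+\P(n+1)\leq\Delta\C(n)+2$. We give a proof of a few
lines which uses no graphs, special factors or recurrence. It rests on one
observation: the first occurrence of a factor up to reversal, extended by the
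letter on its left, is again such a first occurrence, and is never a
palindrome. The same count gives the exact difference between the two sides,
and with it the known characterization of the words attaining the bound and
the Brlek--Reutenauer identity.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The number of palindromes in an infinite word carries much information about
its structure. Sturmian words, for instance, can be recognized from the number
of their palindromes of each length~\cite{DroPir}. This note concerns the basic
estimate of that number by the growth of the number of all factors. We begin
with notation.

Let $u=u_0u_1u_2\cdots$ be an infinite word over a finite alphabet, and let
$\N=\{0,1,2,\dots\}$. A word $w$ of length $|w|=n$ \emph{occurs at position}
$i\in\N$ if $w=u_i\cdots u_{i+n-1}$; it is then a \emph{factor} of $u$. The
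empty word occurs at every position. We write $\L(u)$ for the set of factors
and $\L_n(u)$ for those of length $n$. The word $u$ is \emph{uniformly
recurrent} if each of its factors is contained in all sufficiently long
factors.

The \emph{reversal} of $w=w_1\cdots w_n$ is $\overline{w}=w_n\cdots w_1$, and
$w$ is a \emph{palindrome} if $w=\overline{w}$. The language $\L(u)$ is
\emph{closed under reversal} if $w\in\L(u)$ implies $\overline{w}\in\L(u)$. The
factor complexity and the palindromic complexity of $u$ are
$$
\C(n)=\#\L_n(u)\,,\qquad \P(n)=\#\{w\in\L_n(u)\mid w=\overline{w}\}\,,
$$
and we put $\Delta\C(n)=\C(n+1)-\C(n)$.

Allouche, Baake, Cassaigne and Damanik~\cite{ABCD} showed that
$\P(n)\leq\frac{16}{n}\,\C(n+\lfloor n/4\rfloor)$ for $n\geq1$ whenever $u$ is
not eventually periodic. Bal\'a\v zi, Mas\'akov\'a and Pelantov\'a then found
the following result, whose bound is attained by many classical words.

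\begin{theorem}[{\cite[Theorem 1.2]{BMP}}]\label{thm:main}
Let $u$ be an infinite word over a finite alphabet.
\begin{itemize}
\item[(i)] If $u$ is uniformly recurrent and $\L(u)$ is not closed under
reversal, then $\P(n)=0$ for all sufficiently large $n$.
\item[(ii)] If $\L(u)$ is closed under reversal, then
\begin{equation}\label{eq:main}
\P(n)+\P(n+1)\leq\Delta\C(n)+2\qquad\text{for all }n\in\N\,.
\end{equation}
\end{itemize}
\end{theorem}

In~\cite{BMP} uniform recurrence is assumed in (ii) as well; it is known to be
unnecessary there, see~\cite{BPS}.

Part (i) is immediate, and the substance of the theorem is (ii). The proof
in~\cite{BMP} cuts the Rauzy graph into paths between special factors and
contracts these paths. It assigns the palindromes to the paths fixed by
reversal, bounds the number of the other paths by connectivity, and recovers
$\Delta\C(n)$ from the degrees of the special factors. This method also
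underlies the study of equality in~\cite{BDGZ}, the extension to larger groups
of symmetries in~\cite{PS1}, and the extension to finite words in~\cite{Ruk}.
Recent papers still refer to it for~\eqref{eq:main}, see~\cite{ACLSS,KK}.

The work closest to ours concerns the \emph{reflection complexity} $r(n)$, the
number of factors of length $n$ counted up to reversal. Allouche, Campbell, Li,
Shallit and Stipulanti~\cite{ACLSS} introduced it, noted that
$r=\frac12(\C+\P)$ for languages closed under reversal, and showed that
$r(n)-1\leq r(n+1)$. Bla\v zek, Dvo\v r\'akov\'a and Pelantov\'a~\cite{BDP}
prove the last inequality, for general groups, from the connectivity of a graph
on classes of factors. Discarding the loops of that graph would also lead
to~\eqref{eq:main}, although we have not seen it used for this purpose.

Our proof needs no graph: it exhibits an injection between two sets of
positions of $u$. Counting factors by their first occurrences is a standard
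device, see e.g.~\cite{GMS}. Droubay, Justin and Pirillo~\cite{DJP} applied it
to palindromes, and Pelantov\'a and Starosta~\cite{PS2} use occurrences that
are unique up to symmetry in the study of richness. Our contribution is the
observation that this device alone proves~\eqref{eq:main}.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main} and
relies on no other result. Section~\ref{sec:equality}, which is not needed for
the theorem, shows that the argument also settles the case of equality.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For (i) we repeat the usual argument, as in~\cite{BMP}.

\begin{proof}[Proof of (i)]
Choose $w\in\L(u)$ with $\overline{w}\notin\L(u)$. Every sufficiently long
factor contains $w$. If such a factor were a palindrome, it would contain
$\overline{w}$ too, which is impossible.
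\end{proof}

\begin{define}
An occurrence of a word $w$ at position $i$ is \emph{new} if neither $w$ nor
$\overline{w}$ occurs at a position smaller than $i$.
\end{define}

\begin{lemma}\label{lem:new}
Let $w$ have a new occurrence at position $i\geq1$, and let $a=u_{i-1}$. Then
the occurrence of $aw$ at position $i-1$ is new, and $aw$ is not a palindrome.
\end{lemma}

\begin{proof}
The word $aw$ does not occur at any $j<i-1$, since $w$ would then occur at
$j+1<i$. Its reversal $\overline{w}a$ does not occur at any $j\leq i-1$, since
$\overline{w}$ would then occur at $j<i$. Thus the occurrence is new, and the
case $j=i-1$ shows that $\overline{w}a\neq aw$.
\end{proof}

\begin{proof}[Proof of (ii)]
For each $k$, the set $\L_k(u)$ splits into classes $\{w,\overline{w}\}$,
namely $\P(k)$ singletons and $\frac12\bigl(\C(k)-\P(k)\bigr)$ pairs. Each class
has exactly one new occurrence, the leftmost occurrence of any of its members.

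Hence there are $\frac12\bigl(\C(n)+\P(n)\bigr)$ new occurrences of length $n$,
exactly one of them at position $0$. By Lemma~\ref{lem:new}, the others extend
to new occurrences of non-palindromes of length $n+1$, at distinct positions.
Therefore
\begin{equation}\label{eq:count}
\frac{\C(n)+\P(n)}{2}-1\ \leq\ \frac{\C(n+1)-\P(n+1)}{2}\,,
\end{equation}
which is~\eqref{eq:main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Infinite words with maximal $\P(n)+\P(n+1)$}\label{sec:equality}

Throughout this section $\L(u)$ is closed under reversal, and
$$
T(n)=\Delta\C(n)+2-\P(n)-\P(n+1)\,.
$$
The two sides of~\eqref{eq:count} differ by $T(n)/2$. So $T(n)/2$ is the number
of new occurrences of non-palindromes of length $n+1$ which are not obtained by
the extension in Lemma~\ref{lem:new}.

\paragraph*{Example.} Take the Thue--Morse word $u=0110100110010110\cdots$ and
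$n=3$. Here $\C(3)=6$, $\C(4)=10$ and $\P(3)=\P(4)=2$, so $T(3)=2$. The new
occurrences of length $3$ are $011$, $101$, $010$, $100$, at positions
$0,2,3,4$. The last three extend to $1101$, $1010$, $0100$. Exactly one new
occurrence of a non-palindrome of length $4$ is missed, namely $0011$ at
position $5$.

\bigskip

The missed occurrences are easy to describe in general. For $m\geq1$, let $s_m$
be the shortest suffix $u_i\cdots u_{m-1}$ of the prefix $u_0\cdots u_{m-1}$
whose occurrence at $i$ is new. It exists because every occurrence at $0$ is
new. It is non-empty because the empty word occurs at $0<m$.

\begin{theorem}\label{thm:gap}
If $\L(u)$ is closed under reversal, then for every $n\in\N$
$$
T(n)=2\,\#\{m\geq1\mid |s_m|=n+1\text{ and $s_m$ is not a palindrome}\}\,.
$$
\end{theorem}

\begin{proof}
By repeated use of Lemma~\ref{lem:new}, the new occurrences ending with the
letter at position $m-1$ are $s_m$ and all longer suffixes of
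$u_0\cdots u_{m-1}$. Each of the longer ones is the extension of a new
occurrence by one letter to the left, whereas $s_m$ is not, by minimality. So
the non-empty new occurrences not obtained from Lemma~\ref{lem:new} are exactly
$s_1,s_2,\dots$, and $T(n)/2$ counts the non-palindromes of length $n+1$ in
this list.
\end{proof}

The \emph{defect} $D(v)$ of a finite word $v$ is $|v|$ minus the number of
distinct non-empty palindromes in $v$, and $D(u)$ is the supremum of the
defects of the prefixes of $u$, see~\cite{BHNR}. The word $u$ is \emph{rich} if
$D(u)=0$. The identity below was conjectured by Brlek and Reutenauer~\cite{BR}
and proved by Balkov\'a, Pelantov\'a and Starosta~\cite{BPS}. The
characterization of equality is due to Bucci, De Luca, Glen and
Zamboni~\cite{BDGZ}.

\begin{corollary}
If $\L(u)$ is closed under reversal, then
$$
2D(u)=\sum_{n\in\N}T(n)\,,
$$
where both sides may be infinite. In particular, equality holds
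in~\eqref{eq:main} for all $n$ if and only if $u$ is rich.
\end{corollary}

\begin{proof}
An occurrence of a palindrome is new if and only if it is the leftmost one, and
Lemma~\ref{lem:new} never produces a palindrome. By the previous proof, the
leftmost occurrences of non-empty palindromes are therefore exactly the
palindromic $s_m$. It follows that
$$
D(u_0\cdots u_{M-1})=\#\{m\mid 1\leq m\leq M\text{ and $s_m$ is not a
palindrome}\}\,.
$$
Let $M\to\infty$, sort the $s_m$ by length, and apply Theorem~\ref{thm:gap}.
The last assertion follows since $T(n)\geq0$ for all $n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

The estimate~\eqref{eq:main} comes from extending first occurrences by one
letter. The argument treats all $n\geq0$ alike, and periodic words, which have
no long special factors, need no separate discussion.

Closure under reversal served only to express the number of classes through
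$\C$ and $\P$. Without it, the same injection gives
$$
r(n)-1\ \leq\ r(n+1)-\P(n+1)
$$
for every infinite word, a refinement of the inequality $r(n)-1\leq r(n+1)$
recalled in the introduction.

Nor does the proof of (ii) use that $u$ is infinite. Let $v$ be a finite word
with $|v|\geq n+1$ and $\L_{n+1}(v)$ closed under reversal. Every factor of
length $n$ is a prefix or a suffix of one of length $n+1$, so $\L_n(v)$ is
closed under reversal too, and the proof applies unchanged. This recovers the
finite version of~\eqref{eq:main} due to Rukavicka~\cite{Ruk}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
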